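\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thm}{Theorem}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\trop}{\operatorname{Trop}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\G}{\mathcal G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Toric degenerations via centred plabic graphs and mutations]{Toric degenerations of $\Gr(k,n)$ via centred plabic graphs and mutations}
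\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $k$-subset of $\{1,\dots,n\}$ we construct a plabic graph having it as a face label and giving a normal toric degeneration of $\Gr(k,n)$ in the Pl\"ucker embedding. We prove that such a degeneration survives a mutation if and only if it does so in degree two. We show that, for positive weights on $\Gr(5,10)$, the degree two condition is not detected by $\Gr(3,6)$.
\end{abstract}

\maketitle

\section{Introduction}
Bossinger, Fang, Fourier, Hering and Lanini \cite{BFFHL} attach a weight vector to each plabic graph for $\Gr(k,n)$. For $k=2$ the initial ideals are the toric ideals of trivalent trees \cite{SS}, while two of the $34$ graphs for $\Gr(3,6)$ behave differently. This raises the question which plabic graphs, and more generally which cluster seeds, degenerate the Pl\"ucker ideal to a toric ideal. We call such seeds \emph{toric}. They are the seeds whose Newton--Okounkov body, in the sense of Rietsch and Williams \cite{RW}, has the integer decomposition property.

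The rectangles graph is toric \cite{RW}. Bossinger \cite{Bos} found graphs which are not, whenever $3\le k\le n-3$, using a hexagonal obstruction from $\Gr(3,6)$. Mohammadi and Shaw \cite{MoSh} had found a hexagonal obstruction for matching fields. They showed that for $k=3$ there is no other, provided the toric ideal is generated by quadrics. Further toric degenerations have been reached from the Gelfand--Tsetlin one along explicit sequences of mutations \cite{CHM1,CHM2}; see also \cite{HN}.

Our first result says that a face label of a toric plabic graph can be prescribed arbitrarily.

\begin{thm}
Every $k$-subset $K$ of $\{1,\dots,n\}$ is a face label of an explicit toric plabic graph $\G_K$. The construction commutes with rotation, and for a cyclic interval $K$ it gives the Gelfand--Tsetlin degeneration.
\end{thm}

Being toric is a condition in every degree. The second result reduces it to degree two for all neighbours of a toric seed. No hypothesis on generators of the toric ideals is needed, and the seeds need not come from plabic graphs.

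\begin{thm}
Let $\G'$ be a mutation of a toric seed of $\Gr(k,n)$. Then $\G'$ is toric if and only if its initial ideal and its toric ideal contain the same quadrics.
\end{thm}

The condition amounts to finitely many Catalan counts, each involving at most $2k$ indices. It determines exactly the connected component of any toric seed in the exchange graph of toric seeds. This falls short of a classification: we do not know whether there is only one component, or whether the quadratic condition suffices for a seed with no toric neighbour.

In Section~\ref{sec:510} we give a totally positive matching field for $\Gr(5,10)$ which passes all the counts coming from $\Gr(3,6)$ and still fails in degree two.

\section{The (tropical) Grassmannian}
Fix $2\le k\le n-2$, and put $N=k(n-k)$ and $[n]=\{1,\dots,n\}$. Let
$$A=\bigoplus_{d\ge0}A_d=\C[P_I\mid I\subset[n],\ |I|=k]/I_{k,n}$$
be the homogeneous coordinate ring of $\Gr(k,n)$. Initial forms consist of the terms of minimal weight, and $\trop(\Gr(k,n))$ is the set of $\mathbf w$ for which $\inn_{\mathbf w}(I_{k,n})$ is monomial free.

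The ring $A$ is also graded by $\Z^n$. A multidegree occurring in $A_2$ is a pair $(S,B)$ of disjoint subsets of $[n]$ with $|S|=k-r$ and $|B|=2r$. Its monomials are the products $P_IP_J$ with $I\cap J=S$ and $I\cup J=S\cup B$. Counting semistandard tableaux with two columns shows that they span a space of dimension
$$C_r=\frac1{r+1}\binom{2r}{r}.$$

A rational polytope $\Delta\subset\R^N$ has the \emph{integer decomposition property} (IDP) if, for every $d\ge1$, each lattice point of $d\Delta$ is a sum of $d$ lattice points of $\Delta$.

\section{Plabic graphs}
All plabic graphs are reduced and belong to the top cell of $\Gr(k,n)$. Two $k$-subsets $I,J$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus J$ and $b,d\in J\setminus I$. By \cite{OPS}, a weakly separated collection has at most $N+1$ members, and those with $N+1$ members are the sets of face labels of plabic graphs.

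A \emph{seed} $\G$ is an $\mathcal X$-cluster seed obtained from a plabic graph by mutations. It gives a chart with coordinates $x_1,\dots,x_N$, some mutable and some frozen. For a plabic graph the mutable coordinates belong to the internal faces. Taking lowest exponents in this chart defines a valuation $\val_\G$ and a Newton--Okounkov body $\Delta_\G$. We use the following results of Rietsch--Williams \cite{RW} and Jensen--King--Su \cite{JKS}; see the summary in \cite[\S\S1.3--1.7]{JKS}.

\begin{itemize}
\item[(V1)] In the chart of $\G$, the coordinate $P_I$ is $x^{\val_\G(P_I)}$ times a polynomial in the mutable variables with constant term $1$. The frozen entries of $\val_\G(P_I)$ do not depend on $\G$.
\item[(V2)] $\Delta_\G$ is a rational polytope, and $\val_\G(A_d\setminus0)=d\Delta_\G\cap\Z^N$. This set has $\dim A_d$ elements.
\item[(V3)] If $\G'$ is the mutation of $\G$ at $j$, then $\Delta_{\G'}=\Psi(\Delta_\G)$. Here $\Psi$ changes only the $j$-th coordinate, by
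$$v_j\longmapsto\min\Big(\sum_{i\to j}v_i,\ \sum_{j\to i}v_i\Big)-v_j,$$
the sums running over the arrows of the quiver of $\G$.
\end{itemize}

For plabic graphs we also need a description by lattices. A \emph{path} is a map $h:\Z\to\Z$ with
$$h(p)-h(p-1)\in\{0,1\},\qquad h(p+n)=h(p)+k.$$
It is a \emph{lift} of the $k$-subset $\{p\in[n]\mid h(p)>h(p-1)\}$. Two lifts of a subset differ by a constant, and $h_I$ denotes the lift of $I$ with $h_I(0)=0$. The pointwise minimum $h\wedge h'$ of two paths is a path.

Let $R=\C[[t]]$. A \emph{chain of rank $d$} is a sequence $M=(M_p)_{p\in\Z}$ of $R$-lattices in $\C((t))^d$ with
$$tM_{p-1}\subset M_p\subset M_{p-1},\qquad M_{p+n}=t^kM_p.$$
These are the rank $d$ Cohen--Macaulay modules of \cite{JKS}, with the arrows $y$ used as inclusions. The chain of rank one attached to $I$ is $M_I=(t^{h_I(p)}R)_p$. Put
$$M[h]=\bigcap_{p}t^{-h(p)}M_p,\qquad \kappa_J(M)=\dim_\C M_0/M[h_J].$$
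Since $M[h_J]=\operatorname{Hom}(M_J,M)$, the number $\kappa_J(M)$ is the invariant $\kappa(M_J,M)$ of \cite{JKS}. The following is proved there.

\begin{itemize}
\item[(V4)] For a plabic graph $\G$, let $\kappa(M)=(\kappa_J(M))_J$, where $J$ runs over the face labels. Then $\val_\G(P_I)=\kappa(M_I)$, and $\val_\G(A_d\setminus0)$ is the set of all $\kappa(M)$ with $M$ of rank $d$.
\end{itemize}

The entry for $J=\{1,\dots,k\}$ is always zero and is omitted. Labelling conventions in the literature differ by complements and by reversal of the cyclic order; ours is fixed by (V4). Explicitly,
\begin{equation}\label{eq:rho}
\kappa_J(M_I)=\rho_{h_J}(h_I),\qquad\text{where}\quad \rho_h(y)=\max_p\,(y(p)-h(p)).
\end{equation}

Let $V_{p,c}$ be the highest path with value $c$ at $p$, that is, $V_{p,c}(q)=c+\min(q-p,k)$ for $p\le q\le p+n$. These paths lift the cyclic intervals, which label the boundary faces. The definitions give
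\begin{equation}\label{eq:V}
\begin{aligned}
\rho_{V_{p,c}}(y)&=y(p)-c, &\qquad \rho_{h\wedge h'}&=\max(\rho_h,\rho_{h'}),\\
M[V_{p,c}]&=t^{-c}M_p, & M[h\wedge h']&=M[h]\cap M[h'].
\end{aligned}
\end{equation}
In particular, for every seed the valuation of a Pl\"ucker monomial of given degree determines its multidegree. So the vectors $\val_\G(P_I)$ are distinct, and by (V2) they are all the lattice points of $\Delta_\G$.

\section{Degrees and Main Theorem}
\subsection{Plabic degree and toric seeds}
Let $\mathbf w_\G$ assign to $P_I$ the sum of the mutable entries of $\val_\G(P_I)$. For a plabic graph this is the plabic degree of \cite{BFFHL}. Let $J_\G$ be the kernel of the monomial map $P_I\mapsto x_0\,x^{\val_\G(P_I)}$, where $x_0$ records the degree.

\begin{definition}
A seed $\G$ is \emph{toric} if $\inn_{\mathbf w_\G}(I_{k,n})=J_\G$.
\end{definition}

\begin{proposition}\label{prop:idp}
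We have $\inn_{\mathbf w_\G}(I_{k,n})\subset J_\G$. Equality holds in degree $d$ if and only if each lattice point of $d\Delta_\G$ is a sum of $d$ lattice points of $\Delta_\G$.
\end{proposition}

This is the standard criterion for a Khovanskii basis; compare \cite{KM,Bos}. Thus $\G$ is toric exactly when $\Delta_\G$ has the IDP. In that case the special fibre is the projectively normal toric variety of $\Delta_\G$. The proof is recalled in Section~\ref{sec:proofs}.

\subsection{Centred graphs}
Fix a $k$-subset $K$. For $i\in K$ and $j\notin K$, let $K[i,j]$ be obtained from $K$ by moving its elements in the cyclic interval $i,i+1,\dots,j$ to the last positions of that interval. Put
$$\mathcal C_K=\{K\}\cup\{K[i,j]\mid i\in K,\ j\notin K\}.$$

\begin{proposition}\label{prop:ws}
The members of $\mathcal C_K$ are the subsets lifted by the paths $h_K\wedge V_{p,c}$. They are the face labels of a plabic graph $\G_K$.
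\end{proposition}

We call $\G_K$ the graph \emph{centred at $K$}.

\begin{example}
For $\Gr(3,6)$ and $K=135$ the internal labels are $135$, $235$, $145$, $136$. For $\Gr(4,8)$ and $K=1357$ they are
$$1357,\qquad 2357,\ 1457,\ 1367,\ 1358,\qquad 3457,\ 1567,\ 1378,\ 1235.$$
\end{example}

The toric ideal of $\G_K$ can be read off from paths. Let $y_I$ be the highest lift of $I$ lying weakly below $h_K$, so that $\rho_{h_K}(y_I)=0$.

\begin{proposition}\label{prop:ideal}
The binomial $P_{I_1}\cdots P_{I_d}-P_{J_1}\cdots P_{J_d}$ lies in $J_{\G_K}$ if and only if, for every $p$, the multisets $\{y_{I_1}(p),\dots,y_{I_d}(p)\}$ and $\{y_{J_1}(p),\dots,y_{J_d}(p)\}$ coincide.
\end{proposition}

Both propositions are proved in Section~\ref{sec:proofs}. For $K=\{1,\dots,k\}$ we have $y_I=h_I$, and $J_{\G_K}$ is the Hibi ideal of the Gelfand--Tsetlin degeneration. For general $K$ the paths $y_I$ are not closed under minima, so the usual straightening argument does not apply.

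\subsection{Main theorem}
\begin{theorem}\label{thm:main}
For every $k$-subset $K$ the plabic graph $\G_K$ is toric.
\end{theorem}

\begin{corollary}
If $g$ divides $k$ and $n$, then $\Gr(k,n)$ has a projectively normal toric Gr\"obner degeneration whose ideal is invariant under the rotation $i\mapsto i+n/g$ of the indices.
\end{corollary}
\begin{proof}
Choose $K$ invariant under this rotation. The condition in Proposition~\ref{prop:ideal} is then invariant as well.
\end{proof}

\begin{remark}
Plabic graphs with rotational symmetry were constructed in \cite{PTZ}. Symmetry alone does not make a graph toric: the two exceptional graphs for $\Gr(3,6)$ have a symmetry of order three.
\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:idp}}
Let $f\in I_{k,n}$ be homogeneous. Substitute the expressions (V1) into $f$ and collect the terms whose total degree in the mutable variables is the minimal weight occurring in $f$. Their sum is the image of $\inn_{\mathbf w_\G}(f)$ under the monomial map, and it vanishes. This proves the inclusion.

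In degree $d$, the quotient by $J_\G$ has a basis indexed by the distinct sums of $d$ lattice points of $\Delta_\G$. The quotient by the initial ideal has dimension $\dim A_d=|d\Delta_\G\cap\Z^N|$. \qed

\subsection{Proof of Proposition~\ref{prop:ws}}
If two subsets are not weakly separated, the difference of their lifts has at least two separate local maxima on $\Z/n$, so one of its superlevel sets is not a cyclic interval. Here the empty set and $\Z/n$ count as cyclic intervals.

Let $h=h_K\wedge V$ and $h'=h_K\wedge V'$, where $V,V'$ lift cyclic intervals. For $c\ge1$, the inequality $h\le h_K$ gives
$$\{h-h'\ge c\}=\{h-V'\ge c\}.$$
The function $h-V'$ weakly decreases along the $k$ rising steps of $V'$ and weakly increases along the remaining steps. So this set is a cyclic interval. For $c\le0$, the set $\{h-h'\ge c\}$ is the complement of $\{h'-h\ge1-c\}$, hence also a cyclic interval. Thus the subsets lifted by the paths $h_K\wedge V$ are pairwise weakly separated, and there are at most $N+1$ of them.

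A sufficiently high $V$ gives $K$. Now take $i\in K$ and $j\notin K$, represented by integers $i<j<i+n$. Let $b$ be the number of elements of $[i,j]$ outside $K$, and let $V=V_{i-1+b,\,h_K(i-1)}$. Then $V$ agrees with $h_K$ at $i-1$ and at $j$. It is the lowest path between these values on $[i-1,j]$, and the highest on $[j,i-1+n]$. Hence $h_K\wedge V$ lifts $K[i,j]$.

As $i\in K$ and $j\notin K$, the function $h_K-h_K\wedge V$ is positive exactly on $[i,j-1]$ modulo $n$, and its minimum is zero. So $K[i,j]$ differs from $K$ and determines $(i,j)$. Therefore $|\mathcal C_K|=N+1$, and both statements follow. \qed

\subsection{Proof of Proposition~\ref{prop:ideal}}
By \eqref{eq:rho}, the valuation of $P_{I_1}\cdots P_{I_d}$ is equivalent to the list of numbers
$$\sum_a\big(\rho_h(y_{I_a})-y_{I_a}(0)\big),\qquad h=h_K\wedge V_{p,c}.$$
For $h=h_K$ this number is $-\sum_a y_{I_a}(0)$. By \eqref{eq:V}, the list is therefore equivalent to $\sum_a y_{I_a}(0)$ together with the numbers $\sum_a\max(0,\,y_{I_a}(p)-c)$ for all $p,c$. For fixed $p$, these determine and are determined by the multiset of the $y_{I_a}(p)$. \qed

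\subsection{Proof of Theorem~\ref{thm:main}}
Let $M$ be a chain of rank $d$. By (V2), (V4) and Proposition~\ref{prop:idp}, it suffices to find $I_1,\dots,I_d$ with
\begin{equation}\label{eq:goal}
\kappa_J(M)=\sum_{a=1}^d\kappa_J(M_{I_a})\qquad\text{for all }J\in\mathcal C_K.
\end{equation}
We use a retraction of the affine building onto an apartment, a standard tool in the path model; see \cite{GL}. An arbitrary retraction does not commute with intersections of lattices, so its centre has to be chosen with care.

\subsubsection{The flag}
Put $\Lambda_p=t^{-h_K(p)}M_p$, so that $M[h_K]=\Lambda_1\cap\dots\cap\Lambda_n$. Define
$$L_0=t^{-1}M[h_K],\qquad L_p=L_{p-1}\cap\Lambda_p\quad(1\le p\le n).$$
Then $L_0\supset L_1\supset\dots\supset L_n=M[h_K]=tL_0$. Refine this to a complete flag in $L_0/tL_0$ and extend periodically. We obtain lattices $F_j$, $j\in\Z$, with
$$F_j\supset F_{j+1},\qquad \dim F_j/F_{j+1}=1,\qquad F_{j+d}=tF_j,\qquad F_0=M[h_K],$$
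and every $L_p$ is one of the $F_j$.

For a lattice $\Lambda$ let $E(\Lambda)=\{j\in\Z\mid \Lambda\cap F_j\not\subset F_{j+1}\}$. This set is bounded below and contains all large integers. Passing to the associated graded spaces shows:
\begin{enumerate}
\item[(a)] $E(t\Lambda)=E(\Lambda)+d$;
\item[(b)] if $\Lambda'\subset\Lambda$, then $E(\Lambda')\subset E(\Lambda)$ and $\dim\Lambda/\Lambda'=|E(\Lambda)\setminus E(\Lambda')|$;
\item[(c)] $E(F_j)=\Z_{\ge j}$ and $E(F_j\cap\Lambda)=E(F_j)\cap E(\Lambda)$.
\end{enumerate}
By (a) and (b), each $E(\Lambda)$ is stable under adding $d$.

\subsubsection{The subsets}
For $1\le a\le d$ define $y_a(p)$ by
$$E(M_p)\cap(a+d\Z)=\{a+dm\mid m\ge y_a(p)\}.$$
By (a), (b) and the definition of a chain, $y_a$ is a path. Let $I_a$ be the subset it lifts. For a path $h$ put $E[h]=\bigcap_pE(t^{-h(p)}M_p)$. Then
\begin{equation}\label{eq:E}
E[h]\cap(a+d\Z)=\{a+dm\mid m\ge\rho_h(y_a)\}.
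\end{equation}

We claim that $E(M[h])=E[h]$ whenever $h$ lifts a member of $\mathcal C_K$. By (a), one lift of each member suffices.

First let $h=h_K$. Every $L_{p-1}$ belongs to the flag, so (c) gives $E(L_p)=E(L_{p-1})\cap E(\Lambda_p)$. After $n$ steps,
$$\Z_{\ge0}=E(L_n)=E(L_0)\cap E[h_K]=\Z_{\ge-d}\cap E[h_K].$$
Thus $E[h_K]$ contains none of $-d,\dots,-1$. It is stable under adding $d$, so it contains no negative integer. Hence $E[h_K]=\Z_{\ge0}=E(M[h_K])$.

Now let $h=h_K\wedge V_{p,c}$. By \eqref{eq:V} we have $M[h]=F_0\cap t^{-c}M_p$. Using (c), the case just treated, \eqref{eq:V} and \eqref{eq:E}, we get
$$E(M[h])=E[h_K]\cap E(t^{-c}M_p)=E[h_K]\cap E[V_{p,c}]=E[h].$$
By Proposition~\ref{prop:ws} this proves the claim.

Finally, for $J\in\mathcal C_K$, property (b), the claim and \eqref{eq:E} give
$$\kappa_J(M)=|E(M_0)\setminus E[h_J]|=\sum_{a=1}^d\big(\rho_{h_J}(y_a)-y_a(0)\big).$$
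By \eqref{eq:rho} this is \eqref{eq:goal}. \qed

\section{Mutations}
We now decide when a mutation of a toric seed is toric. The argument is about polytopes only.

\begin{lemma}\label{lem:mut}
Let $\alpha,\beta$ be integral linear forms on $\R^{N-1}$ and let $m=\min(\alpha,\beta)$. Define $\Psi(u,s)=(u,m(u)-s)$ on $\R^{N-1}\times\R$. Suppose that $\Delta$ and $\Delta'=\Psi(\Delta)$ are convex rational polytopes and that $\Delta$ has the IDP. If every lattice point of $2\Delta'$ is a sum of two lattice points of $\Delta'$, then $\Delta'$ has the IDP.
\end{lemma}

\begin{proof}
The map $\Psi$ is a bijection of $\Z^N$ and commutes with dilation. So a lattice point of $d\Delta'$ has the form $\Psi(u,s_0)$ with $(u,s_0)\in d\Delta\cap\Z^N$. Consider lists of $d$ lattice points $v_a=(u_a,s_a)$ of $\Delta$ with $\sum u_a=u$, and put
$$s=\sum_a s_a,\qquad \sigma=s+m(u)-\sum_a m(u_a).$$
Since $m$ is superadditive, $s\le\sigma$. Moreover $\sum_a\Psi(v_a)=(u,m(u)-\sigma)$, so we need a list with $\sigma=s_0$.

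Call a list \emph{admissible} if $s\le s_0\le\sigma$. The IDP of $\Delta$ provides a list with $s=s_0$, and it is admissible. Choose an admissible list with $\sigma$ minimal, and suppose $\sigma>s_0$.

Then $m(u)>\sum m(u_a)$, so $\alpha-\beta$ is positive on some $u_a$ and negative on some $u_b$. Hence
$$\delta=m(u_a+u_b)-m(u_a)-m(u_b)\ge1.$$
Let $e=\min(\delta,\sigma-s_0)$. The polytope $2\Delta'$ contains $\Psi(v_a)+\Psi(v_b)$, and it contains
$$\Psi(v_a+v_b)=\Psi(v_a)+\Psi(v_b)+(0,\delta).$$
By convexity and the hypothesis, there are lattice points $v_a',v_b'$ of $\Delta$ with
$$\Psi(v_a')+\Psi(v_b')=\Psi(v_a)+\Psi(v_b)+(0,e).$$
Replace $v_a,v_b$ by $v_a',v_b'$. The new list has $\sigma'=\sigma-e\ge s_0$.

If $e=\sigma-s_0$, then $s'\le\sigma'=s_0$. Otherwise $e=\delta$, so $\Psi(v_a')+\Psi(v_b')=\Psi(v_a+v_b)$. The last coordinate of this equation reads
$$s_a'+s_b'=s_a+s_b-\big(m(u_a'+u_b')-m(u_a')-m(u_b')\big),$$
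whence $s'\le s\le s_0$. In both cases the new list is admissible and $\sigma'<\sigma$, a contradiction.
\end{proof}

\begin{remark}
Exchanging two vertices on opposite sides of the wall $\alpha=\beta$ is used in \cite{CHM1,CHM2} to show that particular mutated polytopes are convex lattice polytopes. Reduction by such pairs also underlies Pottier's algorithm for Hilbert bases \cite{Pot}. Lemma~\ref{lem:mut} needs no bound on the values of $\alpha-\beta$, and it does not assume that $\Delta'$ is a lattice polytope.
\end{remark}

\begin{theorem}\label{thm:mut}
Let $\G$ be a toric seed of $\Gr(k,n)$ and let $\G'$ be a mutation of $\G$. The following are equivalent.
\begin{enumerate}
\item The seed $\G'$ is toric.
\item The ideals $\inn_{\mathbf w_{\G'}}(I_{k,n})$ and $J_{\G'}$ agree in degree two.
\item For every multidegree $(S,B)$ with $|B|=2r\ge6$, the valuation $\val_{\G'}$ takes $C_r$ distinct values on the products $P_IP_J$ of that multidegree.
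\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). The converse follows from Proposition~\ref{prop:idp}, (V3) and Lemma~\ref{lem:mut}.

Products of different multidegrees have different valuations. Within the multidegree $(S,B)$ there are at most $C_r$ values, because elements with distinct valuations are linearly independent. So by Proposition~\ref{prop:idp}, condition (2) says that this bound is attained in every multidegree.

For $r\le1$ this is trivial. For $r=2$ the three products satisfy a relation $X=Y+Z$, and each has leading coefficient $1$ by (V1). Their valuations cannot all coincide, so there are $C_2=2$ values. Hence (2) is equivalent to (3).
\end{proof}

\begin{corollary}\label{cor:comp}
Let $\G_0=\G_K,\G_1,\dots,\G_l$ be a sequence of mutations. All these seeds are toric if and only if each of them satisfies condition (3).
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:main}, then Theorem~\ref{thm:mut} and induction on $l$.
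\end{proof}

\begin{remark}
For $k=2$ condition (3) is empty, and we recover that every seed of $\Gr(2,n)$ is toric \cite{BFFHL}. For $k=3$ it asks that, for each set of six indices, the ten products $P_IP_J$ using all six have five different valuations.
\end{remark}

\section{The case of $\Gr(5,10)$}\label{sec:510}
The counts with $r=3$ in Theorem~\ref{thm:mut} take place on copies of $\Gr(3,6)$, and they are where the hexagonal obstruction appears. On the totally positive part of the tropical Grassmannian they do not imply the other counts.

\begin{proposition}\label{prop:510}
There are weights on the entries of a generic $5\times10$ matrix with the following properties.
\begin{enumerate}
\item The initial form of each maximal minor $P_I$ is a monomial with coefficient $+1$. In particular the induced weight vector is totally positive.
\item In each multidegree $(S,B)$ with $|B|=2r\le6$ there are $C_r$ distinct monomials $\inn(P_I)\inn(P_J)$.
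\item In the multidegree $(\emptyset,[10])$ there are at most $41<C_5$ such monomials. So the maximal minors are not a Khovanskii basis.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The weights.} For a path $h$ put
$$a=h(1)-1,\qquad b=h(4)-2,\qquad c=h(8)-4,\qquad z(h)=\max(a,\min(b,c)).$$
The function $z$ is monotone and $z(h+1)=z(h)+1$. Call $h$ \emph{normalized} if $z(h)=0$. Writing $x_+=\max(x,0)$, let
$$\Phi(h)=2a_++b_++c_+-\tfrac32a+\varepsilon\sum_{p=1}^{10}h(p)^2 .$$
For $\varepsilon=0$, the difference $\Phi(h+1)-\Phi(h)$ is positive if $z(h)\ge0$ and negative otherwise. Fix a small $\varepsilon>0$. Then the normalized lift of each subset is the unique minimizer of $\Phi$ among its lifts. Also $\Phi(h)=\sum_{p=1}^{10}f_p(h(p))$ with strictly convex functions $f_p$. Extend these by $f_{p+10}(x+5)=f_p(x)$.

Choose $W:\Z^2\to\R$ with
$$W(i+5,p+10)=W(i,p),\qquad W(i,p)-W(i,p+1)=f_p(i)-f_p(i-1).$$
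Then $W(i,p)\to\infty$ as $|p|\to\infty$. Give the entry $(i,p)$ of the matrix the weight $\min_qW(i,p+10q)$.

A term of minimal weight in $P_I$ comes from a bijection $j:\Z\to I+10\Z$ with $j(i+5)=j(i)+10$ which minimizes $\sum_{i=1}^5W(i,j(i))$. By strict convexity of the $f_p$, undoing a descent of $j$ lowers this sum. So $j$ is increasing, and $j(i)$ is the position where some lift $h$ of $I$ rises to the value $i$. For such $j$ the sum is $\Phi(h)$ plus a constant, since both change equally when one rising step moves by one position.

Hence the minimizer is unique and belongs to the normalized lift. Its permutation is a power of a $5$-cycle, so it is even. This proves (1). Uniqueness also shows that each entry occurring in an initial term has a unique optimal $q$. Therefore, if $h,h'$ are the normalized lifts of $I,J$, the monomial $\inn(P_I)\inn(P_J)$ determines and is determined by $h+h'$ and $|h-h'|$.

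\emph{Noncrossing matchings.} Fix a multidegree $(S,B)$ and put $D=h-h'$. As $z(h)=z(h')$, the function $D$ vanishes somewhere. So $|D|$ is a cyclic Dyck path with steps at the elements of $B$, and it defines a noncrossing perfect matching $\pi$ of $B$. Every arc of $\pi$ joins $I\setminus J$ to $J\setminus I$. Regard the position $p$ as the gap between $p$ and $p+1$. Then $D$ is constant on each region of $\pi$, it vanishes on exactly one region, and $|D|$ counts the arcs separating a position from that region.

The monomial determines $\pi$. Conversely, let $(g,g')$ be a second normalized pair with the same multidegree and matching, and choose $p_0$ with $g(p_0)=g'(p_0)$. Let $\tilde h,\tilde h'$ be the lifts of $I,J$ with value $g(p_0)$ at $p_0$. Then
$$\tilde h+\tilde h'=g+g',\qquad |\tilde h-\tilde h'|=|D-D(p_0)|\le|g-g'|.$$
By minimality and convexity,
$$\Phi(h)+\Phi(h')\le\Phi(\tilde h)+\Phi(\tilde h')\le\Phi(g)+\Phi(g').$$
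By symmetry equality holds, so $\tilde h=h$ and $\tilde h'=h'$. Thus $D(p_0)=0$, and the two pairs give the same monomial. It remains to see which of the $C_r$ noncrossing matchings occur.

\emph{At most three arcs.} If $I\setminus J$ is a cyclic interval of $B$, only one noncrossing matching joins it to its complement. For $r\le3$ this produces all matchings, except the two consisting of three arcs around a common region.

Fix one of these, with arcs $(i_1i_2),(i_3i_4),(i_5i_6)$ in cyclic order. Let $y$ be the normalized lift of $S\cup\{i_2,i_4,i_6\}$. For $U\subset\{1,2,3\}$, obtain $y_U$ by raising $y$ by one on $[i_{2u-1},i_{2u}-1]$ for each $u\in U$. Then $U\mapsto z(y_U)$ is a Boolean function of the form $\xi_1\vee(\xi_2\wedge\xi_3)$, where each $\xi_i$ is a constant or one of the three variables. In particular it is monotone and is not the majority function.

If $z(y_U)=z(y_{U^c})$ for some $U$, the pair $y_U,y_{U^c}$ gives the required matching after normalization. Otherwise the function is self-dual, so it is a single variable, say the third. Then $y_{\{1,2\}}$ and $y_{\{3\}}-1$ are normalized and give the required matching. This proves (2).

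\emph{Five arcs.} Suppose that $\pi=(1\,2)(3\,6)(4\,5)(7\,10)(8\,9)$ occurs. Here $h(p)+h'(p)=p+s$ for a constant $s$. Put
$$Z(D)=\max\big(D(1)-1,\ \min(D(4),D(8))\big).$$
Then $2z(h)=s+Z(D)$ and $2z(h')=s+Z(-D)$, so $Z(D)=Z(-D)$. Up to the sign of $D$ and the exchange of $D(4)$ with $D(8)$, the possibilities are as follows.
$$
\begin{array}{|c|c|c|c|}
\hline
D\text{ vanishes at}&(D(1),D(4),D(8))&Z(D)&Z(-D)\\
\hline
0,2,6&(1,2,2)&2&-2\\
0,2,6&(1,2,-2)&0&-2\\
0,2,6&(1,-2,-2)&0&2\\
1&(0,3,3)&3&-1\\
3,5&(2,\pm1,3)&1&-3\\
4&(3,0,4)&2&-4\\
\hline
\end{array}
$$
The last two columns never agree. So $\pi$ does not occur, which proves (3).
\end{proof}

\end{document}
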